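# A direct proof of the coalgebraic characterization of causal bisimilarity in Petri nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruni, Montanari and Sammartino represent the causal behavior of a Petri net as a coalgebra on presheaves over finite labeled posets. Their main theorem identifies the bisimulations of this coalgebra with the causal bisimulations of the net, so that causal bisimilarity is the kernel of the final semantics. We give a short, self-contained proof. Once event allocation is written as a formula, a single computation shows that firings form a coalgebra. The correspondence then follows from one lemma: on relations invariant under order-embeddings, the causal and the coalgebraic bisimulation operators agree and preserve invariance. The same lemma shows that trees modulo bisimilarity form the final coalgebra. The argument needs no pushouts, Kan extensions, accessibility or conditions on pullbacks. It also settles a point in the original statement: the greatest bisimulations coincide exactly, whereas arbitrary ones correspond only up to a closure operation.

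**Keywords:** Petri nets, causality, bisimulation, presheaves, final coalgebras.

## 1. Introduction

A transition of a Petri net depends on the earlier firings that produced the tokens it consumes. A causal semantics makes these dependencies observable, and so distinguishes two independent actions from a choice between their two interleavings. The classical equivalence of this kind is history preserving bisimilarity, which goes back to the behavior structures of Rabinovich and Trakhtenbrot [12].

Bruni, Montanari and Sammartino [4] give two operational models for it. The first is the *abstract causal case graph*, a transition system whose states carry a poset of past events. The second is the *causal coalgebra*, which treats events as names in the manner of Fiore and Turi [9]. The interest of the second model is that it maps to a final coalgebra, where equivalent states become equal. This is the basis for the minimal models studied in [4].

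In this paper we reprove the result that connects the two models, namely the theorem closing Section 6 of [4], together with the consequences stated there for bisimilarity and final semantics.

### 1.1. The correspondence

The two models allocate events differently. A step of the case graph adds one event to the current poset. A step of the coalgebra adds an event for every possible action and set of causes, and then uses only one of them. Moreover, coalgebraic bisimulations must be compatible with order-embeddings between posets, while causal bisimulations need not be. The theorem says that neither difference affects the semantics.

Call a relation *closed* if membership in it is both preserved and reflected by order-embeddings. We prove the following (Theorems 11 and 12).

- On closed relations, causal, coalgebraic and indexed bisimulations are the same.
- The closure of any causal or coalgebraic bisimulation is a bisimulation in all three senses.
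- The three bisimilarities coincide, and they are the kernel of the morphism to the final coalgebra.

The statement in [4] places no closure condition on the coalgebraic side. Example 13 shows that one is needed for an equality between classes of relations. The second item accounts for all the remaining bisimulations.

### 1.2. The proof

Let $\Psi$ and $\Phi$ be the monotone operators that express one round of the causal and of the coalgebraic bisimulation game. Our key lemma says that if $R$ is closed, then $\Psi(R)=\Phi(R)$ and this relation is closed. Now let $R$ be a causal bisimulation, with closure $\overline R$. Then
$$R\subseteq\Psi(R)\subseteq\Psi(\overline R)=\Phi(\overline R).$$
The last relation is closed, so it contains $\overline R$, and $\overline R$ is a bisimulation in both senses. The same argument applies if we start from a coalgebraic bisimulation.

The last step of the proof in [4] is also short, but it rests on a long preparation. Table 1 shows what replaces that preparation here.

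| Step | In [4] | Here |
|---|---|---|
| Allocation is a functor | Colimits in a larger category, and pushout lemmas relying on [5] | A formula (Definition 5) |
| Firings form a coalgebra | Preservation and reflection of transitions for the concrete graph, then for the abstract graph, then a translation through indexed transition systems | One computation (Proposition 7) |
| Causal bisimilarity is closed | A separate theorem, used as an input | A by-product of Theorem 11 |
| Final semantics | Accessibility, left and right Kan extensions, covering of pullbacks, and general theorems on coalgebras | Trees modulo bisimilarity (Theorem 12) |

*Table 1: Ingredients of the two proofs.*

Sections 2 and 3 recall the set-theoretic model, and Section 4 the few categorical notions we use. Section 5 states the results. All proofs are in the Appendix, and they use no result of [4] or [5].

## 2. Preliminaries and running example

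Fix a finite set $Act$ of actions. A *poset* always means a finite poset whose elements, called *events*, are labeled in $Act$. An *embedding* is a label-preserving map that preserves and reflects the order; it is therefore injective. We choose one poset in each isomorphism class, and write $\mathbb O$ for the category of the chosen posets and their embeddings. For $X\subseteq O$, we write ${\downarrow}X$ for the down-closure of $X$ and $\max X$ for the antichain of its maximal elements. Antichains may be empty.

A *net* has a set $S$ of places and a set $T$ of transitions. Each $t\in T$ has a label $l(t)\in Act$, a nonempty pre-set ${}^\bullet t\subseteq S$ and a nonempty finite post-set $t^\bullet\subseteq S$. We fix a net throughout.

**Running example.** Let $Act=\{a,b\}$ and $S=\{s_1,s_2,s_3\}$. There is an $a$-labeled transition from $\{s_1\}$ to $\{s_2\}$, and a $b$-labeled transition from $\{s_2,s_3\}$ to $\{s_1,s_3\}$.

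## 3. Causal case graphs

We first attach causes to tokens, and then describe how firings update them. The notions in this section are those of [4, Section 3].

**Definition 1 (Causal markings).** A *token* over $O$ is a pair $I\vdash s$ of a down-closed set $I\subseteq O$ and a place $s$. A *causal marking* over $O$ is a finite set of tokens over $O$, and $\mathscr M(O)$ is the set of all such markings. An embedding $\sigma\colon O\to O'$ acts by
$$I[\sigma]={\downarrow}\sigma(I),\qquad c[\sigma]=\{\,I[\sigma]\vdash s \mid (I\vdash s)\in c\,\}.$$

We write $\mathscr K(c)$ for the union of the sets of causes in $c$. For $m\subseteq S$, we write $I\vdash m$ for $\{I\vdash s\mid s\in m\}$.

Given an antichain $K\subseteq O$ and an action $a$, let $\delta(O,K,a)$ be the object of $\mathbb O$ obtained by adding to $O$ one maximal $a$-labeled event, whose strict predecessors are the elements of ${\downarrow}K$. It comes with an embedding $old\colon O\to\delta(O,K,a)$ and with the added event $new$.

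**Definition 2 (Abstract causal case graph).** A *firing* of $c\in\mathscr M(O)$ is a pair $(t,d)$, where $t\in T$ and $d\subseteq c$ consists of exactly one token on each place of ${}^\bullet t$. With $K=\max\mathscr K(d)$ and $a=l(t)$, it yields the transition
$$O\rhd c\ \overset{K\vdash a}{\Longrightarrow}\ \delta(O,K,a)\rhd\ (c\setminus d)[old]\cup({\downarrow}new\vdash t^\bullet).$$

In [4] this graph is defined by firing with arbitrary event names and then renaming along chosen isomorphisms. Definition 2 is that rule with the renaming carried out. Indeed, $[old]$ only renames, because the image of $old$ is down-closed, and ${\downarrow}new=old(\mathscr K(d))\cup\{new\}$.

We assume that the graph is finitely branching, as it is for every finite net. This assumption, like the finiteness of $Act$ and of post-sets, is needed for the coalgebra of [4] to be defined. The net need not be safe or bounded.

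**Example 3.** In the running example let $c_0=\{\emptyset\vdash s_1,\ \emptyset\vdash s_3\}$. The only transition of $\emptyset\rhd c_0$ has label $\emptyset\vdash a$. It leads to $\{e\}\rhd c_1$, where $e$ is labeled by $a$ and $c_1=\{\{e\}\vdash s_2,\ \emptyset\vdash s_3\}$. The next transition has label $\{e\}\vdash b$, which records that $b$ depends on $e$.

**Definition 4 (AC-bisimulation).** Let $R$ be a family of relations $R_O\subseteq\mathscr M(O)\times\mathscr M(O)$, indexed by the objects of $\mathbb O$. Put $(c_1,c_2)\in\Psi(R)_O$ when every transition of $O\rhd c_1$ is matched by one of $O\rhd c_2$, and conversely. Here two transitions match if they have the same label $K\vdash a$ and their continuations satisfy $(c_1',c_2')\in R_{\delta(O,K,a)}$.

An *abstract causal bisimulation*, or *AC-bisimulation*, is a family with $R\subseteq\Psi(R)$. Since $\Psi$ is monotone, their union $\sim_{\mathtt{AC}}$ is the greatest one.

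## 4. Background on presheaves and coalgebras

### 4.1. Presheaves and relations

A *presheaf* is a functor $P\colon\mathbb O\to\mathbf{Set}$, and we write $p[\sigma]$ for $P(\sigma)(p)$. Products, sums and images of presheaves are computed pointwise.

A *relation* on $P$ is any family $R_O\subseteq P(O)\times P(O)$. It is *closed* if, for all $\sigma\colon O\to O'$ and $p,q\in P(O)$,
$$(p,q)\in R_O\iff(p[\sigma],q[\sigma])\in R_{O'}.$$
This is closure under order-embeddings in the sense of [4]. We call $R$ *stable* if the implication from left to right holds, that is, if $R$ is a subpresheaf of $P\times P$. The full relation is closed, and so is any intersection of closed relations. Hence every $R$ lies in a least closed relation $\overline R$.

### 4.2. Coalgebras

Let $B$ be an endofunctor on presheaves. A *$B$-coalgebra* is a natural transformation $\rho\colon P\to BP$. A *homomorphism* $(P,\rho)\to(Q,\rho')$ is a natural transformation $f$ with $\rho'\circ f=Bf\circ\rho$. A coalgebra is *final* if every coalgebra has exactly one homomorphism to it.

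For a stable relation $R$, its *lifting* is the image of the map $BR\to BP\times BP$ given by the two projections. A *$B$-bisimulation* [10, 14] is a stable relation that $\rho\times\rho$ maps into its lifting. The greatest one is called *$B$-bisimilarity*.

## 5. Coalgebraic semantics

We now describe the causal coalgebra explicitly and compare its bisimulations with those of Section 3.

### 5.1. Event allocation

**Definition 5 (Allocation functor).** The poset $\boldsymbol\delta O$ consists of a copy $\iota(O)$ of $O$ and of one maximal $a$-labeled event $\langle K,a\rangle$ for each antichain $K\subseteq O$ and each $a\in Act$. The strict predecessors of $\langle K,a\rangle$ are the elements of $\iota({\downarrow}K)$. We take $\boldsymbol\delta O$ to be an object of $\mathbb O$, and fix this naming of its events once and for all. For $\sigma\colon O\to O'$ we put
$$\boldsymbol\delta\sigma(\iota x)=\iota(\sigma x),\qquad \boldsymbol\delta\sigma\langle K,a\rangle=\langle\sigma(K),a\rangle. \tag{1}$$
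The embedding $\epsilon(O,K,a)\colon\delta(O,K,a)\to\boldsymbol\delta O$ sends $old(x)$ to $\iota x$ and $new$ to $\langle K,a\rangle$.

An embedding $\sigma$ sends distinct antichains to distinct antichains, and $x\in{\downarrow}K$ holds exactly when $\sigma x\in{\downarrow}\sigma(K)$. So $\boldsymbol\delta\sigma$ is an embedding. Formula (1) respects identities and composition, so $\boldsymbol\delta$ is an endofunctor on $\mathbb O$.

*Remark.* In [4], $\boldsymbol\delta O$ is a colimit in the category of posets and monotone label-preserving maps. A cocone on that diagram is a map $f\colon O\to Q$ together with an $a$-labeled upper bound of $f(K)$ for each pair $(K,a)$. These data are exactly a map from the poset of Definition 5 to $Q$. Hence the two definitions agree, and $\boldsymbol\delta\sigma$ and $\epsilon$ are the mediating maps used there.

### 5.2. The causal coalgebra

Let $\mathcal P_f$ denote the finite powerset. The presheaf $\mathcal L$ of labels has as elements over $O$ the pairs $K\vdash a$ with $K\subseteq O$ and $a\in Act$. Its action $(K\vdash a)[\sigma]=\sigma(K)\vdash a$ is injective. The behavioral functor is
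$$BP(O)=\mathcal P_f\bigl(\mathcal L(O)\times P(\boldsymbol\delta O)\bigr),$$
where $\sigma$ acts elementwise by $(\ell,p')\mapsto(\ell[\sigma],p'[\boldsymbol\delta\sigma])$. In a $B$-coalgebra $(P,\rho)$, we call the elements of $\rho_O(p)$ the *moves* of $p$.

**Definition 6 (Causal coalgebra).** For $c\in\mathscr M(O)$, let
$$\rho_O(c)=\bigl\{\,(K\vdash a,\ c'[\epsilon(O,K,a)])\ \bigm|\ O\rhd c\overset{K\vdash a}{\Longrightarrow}\delta(O,K,a)\rhd c'\,\bigr\}.$$

In the running example, $\boldsymbol\delta\emptyset$ has two incomparable events, $\langle\emptyset,a\rangle$ and $\langle\emptyset,b\rangle$. The only move of $c_0$ leads to $c_1$ with $e$ renamed to $\langle\emptyset,a\rangle$. The other event is unused.

**Proposition 7.** *$\mathscr M$ is a presheaf and $(\mathscr M,\rho)$ is a $B$-coalgebra.*

### 5.3. Bisimulations

**Definition 8 (Indexed bisimulation).** Let $R$ be a relation on a $B$-coalgebra. Put $(p,q)\in\Phi(R)_O$ when every move of $p$ is matched by a move of $q$, and conversely. Here a move $(\ell,p')$ of $p$ and a move $(\ell',q')$ of $q$ match if $\ell=\ell'$ and $(p',q')\in R_{\boldsymbol\delta O}$. An *$\mathbb O$-indexed bisimulation* is a closed relation with $R\subseteq\Phi(R)$.

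The converse half of the matching condition is left implicit in [4]. The operator $\Phi$ is monotone, and it also describes $B$-bisimulations.

**Proposition 9.** *On any $B$-coalgebra, the $B$-bisimulations are exactly the stable relations with $R\subseteq\Phi(R)$.*

The next lemma is the key step.

**Lemma 10.** *Let $R$ be a closed relation on a $B$-coalgebra.*

*(i) $\Phi(R)$ is closed.*

*(ii) If the coalgebra is the causal one, then $\Psi(R)=\Phi(R)$.*

We can now state the correspondence.

**Theorem 11.** *On the causal coalgebra:*

*(i) the $\mathbb O$-indexed bisimulations, the closed $B$-bisimulations and the closed AC-bisimulations are the same relations;*

*(ii) if $R$ is any $B$-bisimulation or any AC-bisimulation, then $\overline R$ is an $\mathbb O$-indexed bisimulation;*

*(iii) $\sim_{\mathtt{AC}}$ is closed, and it is both the greatest $\mathbb O$-indexed bisimulation and $B$-bisimilarity.*

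**Theorem 12.** *There is a final $B$-coalgebra. The kernel of the homomorphism to it from any $B$-coalgebra is $B$-bisimilarity. For the causal coalgebra, this kernel is $\sim_{\mathtt{AC}}$.*

Finally, we show that the word "closed" cannot be dropped for $B$-bisimulations in Theorem 11(i).

**Example 13.** In the running example, let $R_O=\{(c_0,c_0)\}$ if $O$ has at most one event, and let $R_O$ be equality otherwise. Every embedding fixes $c_0$, and no embedding decreases the number of events, so $R$ is stable. Every $\boldsymbol\delta O$ has at least two events, so $R\subseteq\Phi(R)$. Thus $R$ is a $B$-bisimulation.

However, $(c_1,c_1)\notin R_{\{e\}}$. By Example 3, $R$ is not an AC-bisimulation. Nor is it closed, since the image of this pair lies in $R_{\boldsymbol\delta\emptyset}$. So the three classes in the statement of [4] are not literally equal, and weakening "closed" to "stable" throughout would not make them equal.

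## 6. Conclusions

We have derived the correspondence between causal and coalgebraic bisimulations, and the final semantics, directly from the definitions. The firing rule is inspected only once, in Proposition 7, where the essential fact is that embeddings commute with taking maximal causes. After that, the proof uses only that embeddings act injectively on labels and that $\epsilon(O,K,a)$ is determined by the source poset and the label.

### 6.1. Related work

The models and the theorem are due to Bruni, Montanari and Sammartino [4], who had earlier applied the same framework to Darondeau–Degano transition systems [5]. We know of no other proof of the theorem. Two of our steps also occur in their appendix: the identity for maximal causes in Lemma 14, and the transfer of continuations along $\epsilon$ in Lemma 10(ii). Our contribution is to show that these steps, combined with the closure argument, make the machinery in Table 1 unnecessary. Theorem 11(ii) and Example 13 are not in [4].

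Coalgebras over presheaves with an allocation functor come from Fiore and Turi [9]. Indexed transition systems were introduced by Cattani and Sewell [6], and related to coalgebras by Fiore and Staton [8]. Proposition 9 is the usual reading of the relation lifting of Hermida and Jacobs [10]. Staton [14] compares this notion of bisimulation with kernels of homomorphisms in general categories.

The closure argument is an instance of a familiar technique, the compatibility of a closure operator with a bisimulation operator. It was developed by Sangiorgi [13] and Pous [11], and put in coalgebraic form by Bonchi, Petrişan, Pous and Rot [3]. Final coalgebras of trees modulo bisimilarity go back to Aczel [1] and Barr [2]. Since our trees have causes in their labels, they are close to the causal trees of Darondeau and Degano [7].

### 6.2. Future work

We have not revisited the other results of [4], which concern behavior structures and the reduction to history dependent automata. It would be useful to see whether formula (1) gives an equally direct description of the transitions of those automata.

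## References

[1] P. Aczel. *Non-Well-Founded Sets*. CSLI Lecture Notes 14, 1988.

[2] M. Barr. Terminal coalgebras in well-founded set theory. *Theoret. Comput. Sci.* 114, 1993.

[3] F. Bonchi, D. Petrişan, D. Pous, J. Rot. Coinduction up-to in a fibrational setting. In *CSL-LICS*, 2014. arXiv:1401.6675.

[4] R. Bruni, U. Montanari, M. Sammartino. A coalgebraic semantics for causality in Petri nets. *J. Log. Algebr. Methods Program.* 84, 2015. arXiv:1507.06462.

[5] R. Bruni, U. Montanari, M. Sammartino. Revisiting causality, coalgebraically. *Acta Inform.* 52, 2015.

[6] G. L. Cattani, P. Sewell. Models for name-passing processes: interleaving and causal. In *LICS*, 2000.

[7] P. Darondeau, P. Degano. Causal trees. In *ICALP*, 1989.

[8] M. Fiore, S. Staton. Comparing operational models of name-passing process calculi. *Electron. Notes Theor. Comput. Sci.* 106, 2004.

[9] M. Fiore, D. Turi. Semantics of name and value passing. In *LICS*, 2001.

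[10] C. Hermida, B. Jacobs. Structural induction and coinduction in a fibrational setting. *Inform. and Comput.* 145, 1998.

[11] D. Pous. Complete lattices and up-to techniques. In *APLAS*, 2007.

[12] A. Rabinovich, B. A. Trakhtenbrot. Behavior structures and nets. *Fund. Inform.* 11, 1988.

[13] D. Sangiorgi. On the bisimulation proof method. *Math. Structures Comput. Sci.* 8, 1998.

[14] S. Staton. Relating coalgebraic notions of bisimulation. *Log. Methods Comput. Sci.* 7(1:13), 2011.

## Appendix A. Proofs

One lemma about down-closed sets precedes the proofs of the results of Section 5.

### A.1. An auxiliary lemma

**Lemma 14.** *Let $\sigma\colon O\to O'$ be an embedding, let $X\subseteq O$, and let $I\subseteq O$ be down-closed. Then*
$$({\downarrow}X)[\sigma]={\downarrow}\sigma(X),\qquad \max(I[\sigma])=\sigma(\max I).$$
*The map $I\mapsto I[\sigma]$ is injective, preserves unions, and is functorial in $\sigma$.*

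*Proof.* The first identity holds because $\sigma$ is monotone. It gives $I[\sigma][\tau]={\downarrow}\tau\sigma(I)=I[\tau\circ\sigma]$, and clearly $I[id]=I$. Since $I={\downarrow}\max I$, it also gives $I[\sigma]={\downarrow}\sigma(\max I)$. The set $\sigma(\max I)$ is an antichain because $\sigma$ reflects order, and the second identity follows. Thus $I[\sigma]$ determines $\max I$, and hence $I$. Direct images and down-closure both preserve unions. ∎

### A.2. Main proofs

*Proof of Proposition 7.* By Lemma 14, $\mathscr M$ is a presheaf. Each $\rho_O(c)$ is finite by assumption, so it remains to check naturality. Applying $\epsilon$ to the continuation in Definition 2, we see that a firing $(t,d)$ of $c$, with $K=\max\mathscr K(d)$ and $a=l(t)$, contributes the move
$$\bigl(K\vdash a,\ \ (c\setminus d)[\iota]\cup({\downarrow}\langle K,a\rangle\vdash t^\bullet)\bigr). \tag{2}$$

Let $\sigma\colon O\to O'$. By Lemma 14, $[\sigma]$ is a place-preserving bijection from the tokens of $c$ to those of $c[\sigma]$. So the firings of $c[\sigma]$ are exactly the pairs $(t,d[\sigma])$ with $(t,d)$ a firing of $c$, and $c[\sigma]\setminus d[\sigma]=(c\setminus d)[\sigma]$. The same lemma gives
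$$\max\mathscr K(d[\sigma])=\max\bigl(\mathscr K(d)[\sigma]\bigr)=\sigma(K).$$
Hence $(t,d[\sigma])$ contributes the move
$$\bigl(\sigma(K)\vdash a,\ \ (c\setminus d)[\iota\circ\sigma]\cup({\downarrow}\langle\sigma(K),a\rangle\vdash t^\bullet)\bigr).$$
By (1) and Lemma 14, this is (2) with $[\sigma]$ applied to the label and $[\boldsymbol\delta\sigma]$ to the continuation. Therefore $\rho_{O'}(c[\sigma])=\rho_O(c)[\sigma]$. ∎

*Proof of Proposition 9.* Let $R$ be stable. The pair $(\rho_O(p),\rho_O(q))$ lies in the lifting of $R$ exactly when some finite set of triples $(\ell,p',q')$, with $(p',q')\in R_{\boldsymbol\delta O}$, projects onto both $\rho_O(p)$ and $\rho_O(q)$. Such a set provides a match for every move of $p$ and of $q$. Conversely, if every move has a match, the triples of all matching pairs of moves form such a set. So the condition is equivalent to $(p,q)\in\Phi(R)_O$. ∎

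*Proof of Lemma 10.* (i) Let $\sigma\colon O\to O'$. By naturality, the moves of $p[\sigma]$ and $q[\sigma]$ are the images of those of $p$ and $q$ under $(\ell,x)\mapsto(\ell[\sigma],x[\boldsymbol\delta\sigma])$. Two moves match if and only if their images do, because $[\sigma]$ is injective on labels and $R$ is closed. Hence $(p,q)\in\Phi(R)_O$ if and only if $(p[\sigma],q[\sigma])\in\Phi(R)_{O'}$.

(ii) The moves of $c$ are the transitions of $O\rhd c$ with $\epsilon$ applied to their continuations. Two transitions over $O$ with the same label use the same embedding $\epsilon(O,K,a)$. Since $R$ is closed, two transitions match if and only if the corresponding moves do. ∎

*Proof of Theorem 11.* (i) For closed $R$, each of the three conditions says $R\subseteq\Phi(R)$. This holds by Definition 8, Proposition 9 and Lemma 10(ii), respectively.

(ii) Suppose $R\subseteq F(R)$, where $F$ is $\Phi$ or $\Psi$. By monotonicity and Lemma 10,
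$$R\subseteq F(R)\subseteq F(\overline R)=\Phi(\overline R), \tag{3}$$
and the last relation is closed. Hence $\overline R\subseteq\Phi(\overline R)$.

(iii) Let $G$ be the greatest relation with $G\subseteq\Phi(G)$. By (3) and (i), the closures of $G$ and of $\sim_{\mathtt{AC}}$ are bisimulations in all three senses. So each closure is contained in both $G$ and $\sim_{\mathtt{AC}}$. It follows that $G={\sim_{\mathtt{AC}}}$, and that this relation is a closed bisimulation in all three senses. It contains every indexed bisimulation and every $B$-bisimulation, since these satisfy $R\subseteq\Phi(R)$. ∎

*Proof of Theorem 12.* The moves of a $B$-coalgebra form an ordinary labeled transition system. Write $\sim$ for ordinary bisimilarity between states over the same poset, possibly in different coalgebras. It is an equivalence relation.

On a single coalgebra, $\sim$ is the greatest relation with $R\subseteq\Phi(R)$. It is closed, because (3) with $F=\Phi$ uses only Lemma 10(i). By Proposition 9 it is therefore $B$-bisimilarity. Applying closedness to the sum of two coalgebras, we see that $p\sim q$ implies $p[\sigma]\sim q[\sigma]$ across coalgebras too. Also, $p\sim g(p)$ for every homomorphism $g$, since the graph of $g$ is a bisimulation.

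Let $U(O)$ be the set of finitely branching rooted trees, with finite sequences of natural numbers as nodes, whose edges leaving depth $n\geq 0$ are labeled in $\mathcal L(\boldsymbol\delta^nO)$. An embedding $\sigma$ acts on these labels by $[\boldsymbol\delta^n\sigma]$. Each edge leaving the root gives a move, consisting of its label and of the subtree below it, which lies in $U(\boldsymbol\delta O)$. This makes $U$ a $B$-coalgebra.

Since $\sim$ is a closed bisimulation, both the action and the moves pass to the quotient $Z(O)=U(O)/{\sim}$. So $Z$ is a $B$-coalgebra and the quotient map is a homomorphism. In particular each tree is bisimilar to its class, and bisimilar elements of $Z(O)$ are equal.

Now let $(P,\rho)$ be any $B$-coalgebra. Each $p\in P(O)$ is bisimilar to its unfolding into a tree, and hence to exactly one element $f(p)\in Z(O)$.

- The map $f$ is natural, because $p[\sigma]\sim f(p)[\sigma]$.
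- It is a homomorphism. Indeed, $p\sim f(p)$ says that the moves of $p$ and $f(p)$ match up to $\sim$, so the moves of $f(p)$ are exactly the pairs $(\ell,f(p'))$ with $(\ell,p')\in\rho_O(p)$.
- It is the only one, because any homomorphism $g\colon P\to Z$ satisfies $p\sim g(p)$.

Thus $Z$ is final, and $f(p)=f(q)$ if and only if $p\sim q$. For the causal coalgebra, this relation is $\sim_{\mathtt{AC}}$ by Theorem 11(iii). ∎
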